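\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bS}{\mathbb S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fH}{\mathfrak H}
\newcommand{\df}[1]{\textbf{#1}}

\title[The Tracial Hahn-Banach Theorem]{A Variational Proof of the\\ Tracial Hahn-Banach Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47L07, 46L07; Secondary 52A20, 90C22}
\keywords{tracial Hahn-Banach theorem, tracial spectrahedron, quantum operation, matrix convex set, Effros-Winkler theorem}

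\begin{document}

\begin{abstract}
This article gives a short proof of the tracial Hahn-Banach theorem of Helton, Klep and McCullough, which separates a closed, levelwise convex, contractively tracial set from an outside point by a tracial spectrahedron. The difficulty is to find, for each point $Y$ of the set, a positive semidefinite matrix $T$ certifying that $Y$ lies in the spectrahedron. Earlier proofs obtain $T$ from a minimax or duality theorem. Here $T=\frac12\sum(A_jY_j+Y_jA_j)$, where $A$ maximizes a linear functional on a compact set, and the verification takes one derivative. The same computation gives a formula for the separating pencil in the Effros-Winkler theorem.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns convex sets of matrix tuples that are invariant under quantum operations, that is, under completely positive trace non-increasing maps. Helton, Klep and McCullough \cite{HKM17} introduced these sets and proved a separation theorem for them, parallel to the theorem of Effros and Winkler \cite{EW97} for matrix convex sets. We give a simpler proof.

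Write $\bS_n^g$ for the real vector space of $g$-tuples of complex hermitian $n\times n$ matrices. The notation $\cY\subseteq\bS^g$ stands for a sequence of sets $\cY(n)\subseteq\bS_n^g$, called its levels. Inclusions, intersections and closures are taken level by level, and $\cY$ is \df{levelwise convex} if all its levels are convex. Matrices act on tuples coordinatewise, so $CYC^*=(CY_1C^*,\dots,CY_gC^*)$. The set $\cY$ is \df{contractively tracial} if, for all $m,n$ and all finite families of $m\times n$ matrices $C_\ell$,
\[
 Y\in\cY(n),\quad \sum C_\ell^*C_\ell\preceq I_n
 \qquad\Longrightarrow\qquad \sum C_\ell YC_\ell^*\in\cY(m).
\]
For $B\in\bS_m^g$, the \df{tracial spectrahedron} $\fH_B$ consists, at level $n$, of those $Y\in\bS_n^g$ for which some $n\times n$ matrix $T$ satisfies
\begin{equation}\label{eq:witness}
 T\succeq0,\qquad \tr(T)\le1,\qquad I_m\otimes T-\sum_j B_j\otimes Y_j\succeq0.
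\end{equation}
We call such a $T$ a \df{witness} for $Y$.

\subsection{Results on Tracial Separation}

The theorem to be proved is \cite[Theorem 1.1]{HKM17}.

\begin{theorem}[cf.~Theorem \ref{thm:full}]\label{thm:intro}
Let $\cY\subseteq\bS^g$ be nonempty, closed, levelwise convex and contractively tracial. For every $Z\in\bS_m^g\setminus\cY(m)$ there is a $B\in\bS_m^g$ with $\cY\subseteq\fH_B$ and $Z\notin\fH_B$.
\end{theorem}

Nonemptiness is tacit in \cite{HKM17}. It is necessary, since every $\fH_B$ contains $0$. Theorem \ref{thm:full} is the complete version \cite[Theorem 7.6]{HKM17}, which also describes closures and hulls.

The tuple $B$ comes from ordinary separation in $\bS_m^g$, as it does in \cite{HKM17}. The substance of the theorem is that every $Y\in\cY$, of any size, then has a witness. We maximize $\sum\tr(A_jY_j)$ as $A$ runs over a compact set determined by $B$, and put
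\begin{equation}\label{eq:T}
 T=\frac12\sum_j(A_jY_j+Y_jA_j).
\end{equation}
The trace of $T$ is the maximum value, which is at most $1$. The two matrix inequalities in \eqref{eq:witness} express the fact that a one-sided derivative at a maximum is nonpositive.

\subsection{Earlier Proofs and Related Ideas}

The original proof \cite[Lemmas 7.3 and 7.4]{HKM17} adapts the method of \cite{EW97}. It builds a family of affine functions on the density matrices, shows that the family is convex and that each member is nonnegative somewhere, and gets $T$ from a minimax lemma. That lemma rests on the finite intersection property and a second separation argument. Ganesan, Gao, Pandey and Plosker \cite{GGPP20} extend the theorem to injective semifinite von Neumann algebras using operator space tensor products. Their duality formula for the least trace of $T$ is proved by Grothendieck-Pietsch separation. For matrices one can instead invoke strong duality in semidefinite programming, as is done for the conditional min-entropy in \cite{KRS09}. Strong duality is again proved by separation.

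The proof below removes this second duality argument. The construction of $T$ makes no use of convexity or of the theory of completely positive maps. It needs only the existence of a maximum on a compact set and the expansion $\sqrt{1-2t}=1-t+O(t^2)$.

The idea comes from quantum detection theory. Formula \eqref{eq:T} is a form of the Lagrange multiplier in the conditions of Holevo \cite{Hol73} and of Yuen, Kennedy and Lax \cite{YKL75} for an optimal measurement. Our perturbation is modeled on the direct proof of those conditions by Barnett and Croke \cite{BC09}, in which the existing measurement operators are shrunk to make room for a new term. For channels, Fiur\'a\v sek \cite{Fiu01} derived the stationarity equation. The full optimality conditions are derived from semidefinite duality in \cite{Fle07} and from subdifferential calculus in \cite{CGW21}. Our contribution is to run the perturbation directly on matrix tuples and to use it in place of duality in the separation theorems. In the Effros-Winkler theorem this gives a formula for the constant term of the separating pencil, the part of the usual proof that Kriel \cite[Section 2]{Kri19} singles out as difficult and non-constructive.

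\subsection{Reader's guide}

Section \ref{sec:prelim} fixes notation and records an identity for Kronecker products. Section \ref{sec:proof} proves the theorem, using no result from \cite{HKM17}. Section \ref{sec:more} deduces two companion separation theorems, and Section \ref{sec:exs} gives two examples. References to numbered statements of \cite{HKM17} are to the arXiv version.

\section{Preliminaries}\label{sec:prelim}

The facts in this section are standard and have counterparts in \cite[Section 7]{HKM17}.

\subsection{The Trace Pairing}

Give $\bS_n^g$ the real inner product $\langle X,Y\rangle=\sum_j\tr(X_jY_j)$. Then $\langle C^*XC,Y\rangle=\langle X,CYC^*\rangle$ whenever the sizes match. The \df{polar} $\mathcal U^\circ$ of $\mathcal U\subseteq\bS_n^g$ is the set of $X\in\bS_n^g$ with $\langle X,W\rangle\le1$ for all $W\in\mathcal U$. We write $X^\top=(X_1^\top,\dots,X_g^\top)$ for the tuple of transposes.

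Every vector in $\mathbb C^m\otimes\mathbb C^n$ has the form $v_C=\sum_{r=1}^m e_r\otimes C^*e_r$ for an $m\times n$ matrix $C$. For square matrices $M,N$ of sizes $m,n$,
\[
 v_C^*(M^\top\otimes N)v_C=\sum_{r,s}M_{sr}(CNC^*)_{rs}=\tr(C^*MCN).
\]
Hence, for $X\in\bS_m^g$, $Y\in\bS_n^g$ and a hermitian $n\times n$ matrix $T$,
\begin{equation}\label{eq:vec}
 v_C^*\Big(I_m\otimes T-\sum_jX_j^\top\otimes Y_j\Big)v_C
 =\tr(C^*CT)-\langle C^*XC,Y\rangle .
\end{equation}
The case $n=m$ and $C=I_m$ shows that
\begin{equation}\label{eq:easy}
 \langle X,Y\rangle\le1\quad\text{for all }Y\in\fH_{X^\top}(m).
\end{equation}

\subsection{Tracial Spectrahedra}

The next lemma is needed only to describe closures and hulls.

\begin{lemma}\label{lem:HB}
Each $\fH_B$ is contractively tracial, levelwise convex and closed.
\end{lemma}

\begin{proof}
Let $T$ be a witness for $Y$ and let $\sum C_\ell^*C_\ell\preceq I$. Then $\sum C_\ell TC_\ell^*$ is positive semidefinite with trace at most $\tr(T)$. Conjugating the last inequality of \eqref{eq:witness} by $I\otimes C_\ell$ and summing shows that it is a witness for $\sum C_\ell YC_\ell^*$. At each level, the pairs $(Y,T)$ satisfying \eqref{eq:witness} form a closed convex set on which $T$ is bounded. Its projection to the first coordinate is therefore closed and convex.
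\end{proof}

\section{The Tracial Separation Theorem}\label{sec:proof}

In this section we take the derivative, construct the witness and deduce the theorem.

\subsection{An Auxiliary Result}

The following lemma applies when mixing $X$ into $A$ cannot increase the pairing with $Y$.

\begin{lemma}\label{lem:var}
Let $A,Y\in\bS_n^g$ and $X\in\bS_m^g$, and define $T$ by \eqref{eq:T}. Suppose
\begin{equation}\label{eq:max}
 \langle D^*AD+E^*XE,\,Y\rangle\le\langle A,Y\rangle
\end{equation}
for all $n\times n$ matrices $D$ and $m\times n$ matrices $E$ with $D^*D+E^*E=I_n$. Then
\[
 I_m\otimes T-\sum_jX_j^\top\otimes Y_j\succeq0.
\]
\end{lemma}

\begin{proof}
Fix an $m\times n$ matrix $C$ and let $P=C^*C$. For small $t>0$ take
\[
 E=\sqrt{2t}\,C,\qquad D=(I-2tP)^{1/2}=I-tP+O(t^2).
\]
Since $\sum_j\tr\big((PA_j+A_jP)Y_j\big)=2\tr(PT)$, the left side of \eqref{eq:max} equals
\[
 \langle A,Y\rangle-2t\big(\tr(PT)-\langle C^*XC,Y\rangle\big)+O(t^2).
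\]
Thus $\tr(C^*CT)-\langle C^*XC,Y\rangle\ge0$ for every $C$. By \eqref{eq:vec}, this is the assertion.
\end{proof}

\subsection{Construction of the Witness}

\begin{prop}\label{prop:witness}
Let $X\in\bS_m^g$ and $Y\in\bS_n^g$. Suppose $\langle X,\sum C_\ell YC_\ell^*\rangle\le1$ for every finite family of $m\times n$ matrices with $\sum C_\ell^*C_\ell\preceq I_n$. Then $Y\in\fH_{X^\top}$.
\end{prop}

\begin{proof}
Let $\cK\subseteq\bS_n^g$ be the closure of
\[
 \Big\{\sum C_\ell^*XC_\ell:\ \sum C_\ell^*C_\ell\preceq I_n\Big\}.
\]
The $j$-th coordinate of each such tuple lies between $-\|X_j\|I$ and $\|X_j\|I$, so $\cK$ is compact. Choose $A\in\cK$ maximizing $\langle\,\cdot\,,Y\rangle$ and define $T$ by \eqref{eq:T}. The hypothesis says that $\langle\,\cdot\,,Y\rangle\le1$ on $\cK$. Hence $\tr(T)=\langle A,Y\rangle\le1$.

If $D^*D+E^*E=I_n$, then both $D^*AD$ and $D^*AD+E^*XE$ lie in $\cK$. Indeed, for $A=\sum C_\ell^*XC_\ell$, replace each $C_\ell$ by $C_\ell D$, and in the second case append $E$ to the family. The general case follows by taking limits. By maximality of $A$, Lemma \ref{lem:var} applies both to $0\in\bS_m^g$ and to $X$. It gives, respectively,
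\[
 T\succeq0\qquad\text{and}\qquad I_m\otimes T-\sum_jX_j^\top\otimes Y_j\succeq0.\qedhere
\]
\end{proof}

\subsection{Separation and Hulls}

We can now prove the full theorem, which contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:full}\mbox{}
\begin{enumerate}[\rm(i)]
\item Let $\cY\subseteq\bS^g$ be nonempty, levelwise convex and contractively tracial. For every $Z\in\bS_m^g\setminus\overline{\cY(m)}$ there is a $B\in\bS_m^g$ with $\cY\subseteq\fH_B$ and $Z\notin\fH_B$. Moreover,
\begin{equation}\label{eq:hull}
 \overline{\cY}=\bigcap\{\fH_B:\fH_B\supseteq\cY\}
 =\bigcap_{m}\ \bigcap_{X\in\cY(m)^\circ}\fH_{X^\top}.
\end{equation}
\item The smallest closed, levelwise convex, contractively tracial set containing a nonempty $\cS\subseteq\bS^g$ is $\bigcap\{\fH_B:\fH_B\supseteq\cS\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Because $\cY$ is contractively tracial, Proposition \ref{prop:witness} applies to every $X\in\cY(m)^\circ$ and every $Y\in\cY$. Thus
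\begin{equation}\label{eq:contain}
 \cY\subseteq\fH_{X^\top}\quad\text{for all }X\in\cY(m)^\circ.
\end{equation}
The convex set $\cY(m)$ contains $0$, as we see by applying $C=0$ to any element of $\cY$. Ordinary separation in $\bS_m^g$ therefore gives an $X\in\cY(m)^\circ$ with $\langle X,Z\rangle>1$. Put $B=X^\top$. Then $\cY\subseteq\fH_B$ by \eqref{eq:contain}, and $Z\notin\fH_B$ by \eqref{eq:easy}.

In \eqref{eq:hull}, the first set is contained in the second because each $\fH_B$ is closed. The second is contained in the third by \eqref{eq:contain}. The third is contained in the first by the preceding paragraph. This proves (i).

For (ii), let $\cY$ be the smallest set in question. By Lemma \ref{lem:HB}, a tracial spectrahedron contains $\cS$ if and only if it contains $\cY$. Now apply \eqref{eq:hull}.
\end{proof}

\begin{remark}
The matrix $T$ in the proof of Proposition \ref{prop:witness} has the least trace among all witnesses for $Y$. If $T'$ is another witness and $\sum C_\ell^*C_\ell\preceq I$, then \eqref{eq:vec} gives
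\[
 \Big\langle\sum C_\ell^*XC_\ell,\,Y\Big\rangle\le\sum\tr(C_\ell^*C_\ell T')\le\tr(T').
\]
Hence $\tr(T)=\langle A,Y\rangle\le\tr(T')$. The absence of a duality gap, on which the earlier proofs rely, is thus a consequence of the argument.
\end{remark}

\section{Two Companion Separation Theorems}\label{sec:more}

This section applies Lemma \ref{lem:var} to matrix convex sets, and Proposition \ref{prop:witness} to the second kind of tracial spectrahedron considered in \cite{HKM17}.

\subsection{An Explicit Effros-Winkler Pencil}

A set $\cC\subseteq\bS^g$ is \df{matrix convex} if it is closed under direct sums and under $X\mapsto V^*XV$ for isometries $V$. If such a set is nonempty, all its levels are nonempty and convex. A \df{linear pencil} $L(x)=L_0+\sum L_jx_j$ with hermitian coefficients is evaluated by $L(X)=L_0\otimes I+\sum L_j\otimes X_j$. It is \df{monic} if $L_0=I$.

\begin{cor}\label{cor:EW}
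Let $\cC\subseteq\bS^g$ be nonempty, closed and matrix convex, and let $Z\in\bS_n^g\setminus\cC(n)$. Let $A$ be the point of $\cC(n)$ nearest to $Z$ for the trace inner product, put $Y=Z-A$, and define $T$ by \eqref{eq:T}. Then
\[
 L(x)=T^\top-\sum_jY_j^\top x_j
\]
is positive semidefinite on $\cC$ but not at $Z$. If $0\in\cC$, there is also a monic pencil of size $n$ with these two properties.
\end{cor}

\begin{proof}
Up to transposition and an exchange of tensor factors, $L(X)$ is $I\otimes T-\sum X_j^\top\otimes Y_j$. The nearest point $A$ maximizes $\langle\,\cdot\,,Y\rangle$ on $\cC(n)$, so matrix convexity gives \eqref{eq:max} for every $X\in\cC$. By Lemma \ref{lem:var}, $L(X)\succeq0$. For $X=Z$ and $C=I$, the right side of \eqref{eq:vec} is $\langle A-Z,Y\rangle=-\langle Y,Y\rangle<0$, so $L(Z)\not\succeq0$.

If $0\in\cC$, then $T\succeq0$. Both properties persist when $T$ is replaced by $T+\varepsilon I$ with $0<n\varepsilon<\langle Y,Y\rangle$. Multiply the resulting pencil on both sides by the inverse square root of its constant term.
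\end{proof}

\subsection{Opp-Tracial Spectrahedra}

Following \cite{HKM17}, put $\fH_Y^{\rm opp}=\{B:Y\in\fH_B\}$, and call $\cC\subseteq\bS^g$ \df{contractively stable} if $\sum C_\ell^*XC_\ell\in\cC$ whenever $X\in\cC$ and $\sum C_\ell^*C_\ell\preceq I$. The next result is the separation statement in \cite[Lemma 7.12]{HKM17}.

\begin{cor}
Let $\cC\subseteq\bS^g$ be nonempty, closed, levelwise convex and contractively stable. For every $Z\in\bS_n^g\setminus\cC(n)$ there is a $Y\in\bS_n^g$ with $\cC\subseteq\fH_Y^{\rm opp}$ and $Z\notin\fH_Y^{\rm opp}$.
\end{cor}

\begin{proof}
Since $0\in\cC(n)$, there is a $W\in\cC(n)^\circ$ with $\langle Z,W\rangle>1$. Proposition \ref{prop:witness} gives $W\in\fH_{X^\top}$ for every $X\in\cC$, while $W\notin\fH_{Z^\top}$ by \eqref{eq:easy}. Transposing \eqref{eq:witness} shows that $W\in\fH_{X^\top}$ if and only if $W^\top\in\fH_X$. Take $Y=W^\top$.
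\end{proof}

\section{Examples}\label{sec:exs}

The first example identifies the witness in the simplest case. The second explains the transposes.

\begin{example}
Let $g=m=1$ and $X=1$. Then $\cK=\{A:0\preceq A\preceq I\}$, and $\tr(AY)$ is maximized by the spectral projection of $Y$ for $(0,\infty)$. Formula \eqref{eq:T} returns the positive part of $Y$.
\end{example}

\begin{example}
The last intersection in \eqref{eq:hull} is written without a transpose in \cite[Theorem 7.6]{HKM17}. For complex matrices the transpose is needed, either there or in the pairing. Let $\sigma\in\bS_2^3$ be the triple of Pauli matrices and let $\cY=\fH_\sigma$. Since $\sum\sigma_j\otimes\sigma_j$ has eigenvalues $1$ and $-3$, the tuple $Y=\frac12\sigma$ lies in $\cY$, with witness $\frac12I$. By \eqref{eq:easy}, $X=\sigma^\top$ belongs to $\cY(2)^\circ$. However, $\langle\sigma,Y\rangle=3$, so \eqref{eq:easy} also shows that $Y\notin\fH_X$. The statement of Theorem \ref{thm:intro} is unaffected.
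\end{example}

\end{document}
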